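\documentclass[12pt,reqno,a4paper]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\X{\mathcal{X}}
\def\cO{\mathcal{O}}
\def\sN{\mathsf{N}}
\def\sP{\mathsf{P}}
\def\sD{\mathsf{D}}
\def\om{\omega}
\def\ep{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Quenched homogenization for fully coupled random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a quenched homogenization theorem for fast-slow systems whose fast component is a non-uniformly expanding random dynamical system depending on the slow component. The environment is ergodic and the forcing need not be fiberwise centered. We show that the quenched law of the slow variable is approximated by a diffusion transported by the flow of the fiberwise means. In mixing environments it converges in distribution to the conditional law of a stochastic differential equation with common noise, and this limit is non-random exactly when the fiberwise mean is a coboundary. The proofs are based on an expansion of the coupled transfer operators in $L^1$.
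\end{abstract}

\section{Introduction}

A slowly evolving quantity which is forced by a fast chaotic signal of mean zero is expected to move like a diffusion on long time scales. Results of this kind are known as \emph{homogenization} theorems. For skew products, where the fast variable evolves on its own, a general theory is now available (see \cite{MS,KM,CFKMZ} and references therein). One proves an iterated weak invariance principle and moment bounds for the fast signal, and rough path theory turns these into convergence of the slow variable.

In many physical models the slow variable also acts back on the fast one. For such \emph{fully coupled} systems no fast signal is given in advance, and the above reduction is not available. We refer to \cite{Ki} for the averaging principle in this setting. Diffusion limits were obtained by Dolgopyat \cite{Do} for autonomous and uniformly hyperbolic fast dynamics, using the partial hyperbolicity of the coupled map. See also \cite{DL} for finer limit theorems in the uniformly expanding case, and \cite{EGK} for an approach through regularization by noise.

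External forcing leads to fast maps which vary along the orbits of a probability preserving system $(\Omega,\mathcal F,\PP,\sigma)$. One then wants \emph{quenched} results, that is, results for a given environment $\om\in\Omega$. Dragi\v cevi\'c and Hafouta \cite{DH} proved a quenched iterated invariance principle for non-uniformly expanding random maps, and deduced quenched homogenization under three restrictions. First, the expansion has to be uniform (see \cite[Theorem 4 and Remark 4]{DH}). Second, there is no feedback. Third, the forcing is \emph{fiberwise centered}: it has mean zero with respect to the equivariant measure in almost every fiber. The last condition is a severe one, since these measures depend on the entire past of the environment. It cannot simply be dropped, as then even the quenched central limit theorem fails in its usual form \cite{AA}.

The aim of this paper is to remove all three restrictions and to determine what the limit becomes. We study the system
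\begin{equation}\label{sys}
\begin{split}
x_{n+1}&=x_n+\ep\, b_{\sigma^n\om}(x_n,y_n)+\ep^2a_{\sigma^n\om}(x_n,y_n),\\
y_{n+1}&=T_{\sigma^n\om,x_{n+1}}(y_n)
\end{split}
\end{equation}
for $n\le \ep^{-2}$. (The version in which $T$ is evaluated at $x_n$ is treated in the Appendix.) Let $\bar b_\om(x)$ be the mean of $b_\om(x,\cdot)$ with respect to the equivariant measure of the fast system with $x$ frozen. The vector fields $\ep\bar b_{\sigma^n\om}$ generate a flow which depends only on the environment. Our first main result, Theorem~\ref{main}, holds for every ergodic environment. It says that, almost surely, as long as this flow has bounded distortion, the quenched law of the slow variable is close to that of an explicit non-random diffusion transported by the flow. The approximation holds on path space, and also in total variation for the joint law of $(x_n,y_n)$.

Our second main result, Theorem~\ref{common}, concerns mixing environments and the natural condition $\E\bar b=0$. The quenched law then converges in distribution to the conditional law, given $W$, of the solution of
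\[
dX=c(X)\,dt+\Sigma^{1/2}(X)\,dB+W(dt,X).
\]
The Brownian motion $B$ comes from the chaotic fast variable, and the independent Brownian vector field $W$ comes from the environment. The limit is non-random if and only if $\bar b$ is a coboundary, in which case the convergence is almost sure. We verify the hypotheses for smooth maps of any dimension which expand only on average. We also verify them for random intermittent maps, even when most of the maps have non-summable correlations. To our knowledge, no quenched diffusion limit with feedback was previously known for random expanding maps, even in the uniform and centered case.

Our hypotheses involve only the frozen systems, and no hyperbolicity of \eqref{sys} is used. The transfer operators of \eqref{sys} are contractions of $L^1$, so it is enough to construct approximate orbits of these operators with an average error $o(\ep^2)$ per step. This principle comes from the perturbation theory of semigroups \cite{Kur}, and the corresponding formal expansion for autonomous systems is classical \cite{PS}. We carry it out in the frame of the random flow, in the spirit of Kunita's decomposition of stochastic flows \cite{Ku}. The first order terms consist of Gordin's corrector \cite{Go}, which also appears in \cite{DH}, and of a second corrector which involves the response of the equivariant densities. Tightness is obtained from compactly supported approximate orbits. This avoids the uniform moment bounds which were the obstacle in \cite{DH}.

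The method has its limitations. The initial law of $(x_0,y_0)$ must be absolutely continuous, whereas \cite{DH} allows a fixed $x_0$. We also take $a$ and $b$ bounded, we let the slow variable live on a torus, and we obtain no rates.

\section{Preliminaries}

Let $\sigma$ be an invertible ergodic measure preserving transformation of a probability space $(\Omega,\mathcal F,\PP)$. Let $(M,\nu)$ be a standard probability space and $\T=\R^d/\Z^d$. We are given non-singular maps $T_{\om,x}\colon M\to M$ and functions $a_\om,b_\om\colon\T\times M\to\R^d$, all jointly measurable. We assume that $a_\om(\cdot,y)$ and $b_\om(\cdot,y)$ are bounded in $C^5(\T)$, uniformly in $(\om,y)$. Unless stated otherwise, derivatives are taken in $x$, and repeated indices are summed from $1$ to $d$.

Let $\X=L^1(\T\times M)$, with norm $\|\cdot\|$. For $f\in\X$ set $\la f\ra(x)=\int_Mf(x,\cdot)\,d\nu$. The norm of $C^k(\T;L^1(\nu))$ is denoted by $\|\cdot\|_k$. Let $L_\om\colon\X\to\X$ be the transfer operator of $(x,y)\mapsto(x,T_{\om,x}y)$, and let
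\[
L_\om^{(n)}=L_{\sigma^{n-1}\om}\circ\ldots\circ L_\om .
\]
The operator $L_\om$ is a contraction, it preserves $\la\cdot\ra$, and it commutes with multiplication by functions of $x$. Our first assumption is a qualitative loss of memory.
\begin{itemize}
\item[(H1)] There is a measurable family $h_\om\in C^5(\T;L^1(\nu))$ such that, for $\PP$-a.e.\ $\om$, we have $h_\om\ge0$, $\la h_\om\ra=1$, $L_\om h_\om=h_{\sigma\om}$, and $\|L^{(n)}_\om f\|\to0$ for all $f\in\X$ with $\la f\ra=0$.
\end{itemize}
Set $\bar a_\om=\la a_\om h_\om\ra$, $\bar b_\om=\la b_\om h_\om\ra$ and $\tilde b_\om=b_\om-\bar b_\om$. The functions
\[
v^i_\om=\tilde b^i_\om h_\om\quad(1\le i\le d),\qquad v^0_\om=\dv(b_\om h_\om)-h_\om\dv\bar b_\om
\]
satisfy $\la v^i_\om\ra=0$. Our second assumption concerns the associated correctors.
\begin{itemize}
\item[(H2)] For $0\le i\le d$ the series
\begin{equation}\label{chi}
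\chi^i_\om=\sum_{n=1}^\infty L^{(n)}_{\sigma^{-n}\om}v^i_{\sigma^{-n}\om}
\end{equation}
converges in $L^1(\PP;\X)$, and $\|h_\om\|_5$ and $\|\chi^i_\om\|_5$ belong to $L^2(\PP)$.
\end{itemize}
Both conditions are in force until Section~\ref{ex}, where they are verified for examples. They give
\begin{equation}\label{poisson}
\chi^i_{\sigma\om}=L_\om(\chi^i_\om+v^i_\om),\qquad\la\chi^i_\om\ra=0 .
\end{equation}

\begin{remark}
Suppose that there is no feedback and $b_\om(x,y)=b(x)v_\om(y)$, as in \cite{DH}. Then all the $\chi^i_\om$ are obtained by multiplying the corrector $\chi_\om$ of \cite{DH} by $h_\om$ and by non-random functions of $x$. For smooth $b$, the moment condition in {\rm(H2)} only asks that $\int|\chi_\om|h_\om\,d\nu\in L^2(\PP)$.
\end{remark}

At second order we will only need approximate correctors. These always exist.

\begin{lemma}\label{approx}
Let $F\in L^1(\PP;\X)$ satisfy $\E\la F_\om\ra=0$. Then for every $\eta>0$ there is $u\in L^1(\PP;\X)$ such that $\E\|F_\om+L_\om u_\om-u_{\sigma\om}\|<\eta$.
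\end{lemma}

\begin{proof}
Define a contraction $\mathcal L$ of $L^1(\PP;\X)$ by $(\mathcal Lu)_{\sigma\om}=L_\om u_\om$, and let $F'_{\sigma\om}=F_\om$. By (H1) and dominated convergence, $\mathcal L^j(F'-\la F'\ra h)\to0$. Moreover, $(\mathcal L^j(\la F'\ra h))_\om=\la F'_{\sigma^{-j}\om}\ra h_\om$. The Ces\`aro averages of the latter sequence tend to zero by the mean ergodic theorem in $L^1(\PP;L^1(\T))$. Hence $\frac1\ell\sum_{j<\ell}\mathcal L^jF'\to0$. Finally, $u=\sum_{j<\ell}(1-\frac{j+1}\ell)\mathcal L^jF'$ satisfies $F'+\mathcal Lu-u=\frac1\ell\sum_{j<\ell}\mathcal L^jF'$.
\end{proof}

We write $\Psi_*\rho$ for the push-forward of a density $\rho$ by a diffeomorphism $\Psi$ of $\T$.

\begin{lemma}\label{taylor}
There are $c_0,C>0$ with the following property. If $u\colon\T\to\R^d$ satisfies $\|u\|_{C^4}\le c_0$, and $k\ge1$, $j+k\le3$, $p\in\{1,\infty\}$, then
\[
\Big\|(\mathrm{id}+u)_*\rho-\sum_{l<k}\frac{(-1)^l}{l!}\partial_{i_1}\cdots\partial_{i_l}(u^{i_1}\cdots u^{i_l}\rho)\Big\|_{W^{j,p}}\le C\|u\|_{C^4}^k\|\rho\|_{W^{j+k,p}} .
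\]
\end{lemma}

\begin{proof}
Differentiating $\int\varphi(x+su(x))\rho(x)\,dx$ for a test function $\varphi$, we find that
\[
\frac{d^k}{ds^k}(\mathrm{id}+su)_*\rho=(-1)^k\partial_{i_1}\cdots\partial_{i_k}(\mathrm{id}+su)_*(u^{i_1}\cdots u^{i_k}\rho).
\]
The operators $(\mathrm{id}+su)_*$, $0\le s\le1$, are uniformly bounded on $W^{j+k,p}$. The claim follows from Taylor's formula in $s$.
\end{proof}

For small $\ep$, let $J^\ep_\om$ be the transfer operator of $(x,y)\mapsto(x+\ep b_\om+\ep^2a_\om,y)$. By Lemma~\ref{taylor} and density, $J^\ep_\om\to I$ strongly on $\X$ as $\ep\to0$. One step of \eqref{sys} acts on densities by the contraction $L^\ep_\om=L_\om J^\ep_\om$.

\section{The limiting diffusion and the mean flow}

Define
\begin{equation}\label{coef}
\Sigma^{ij}=\E\la\tilde b^i\tilde b^jh+b^i\chi^j+b^j\chi^i\ra,\qquad
\tilde a^j=\E\big[\bar a^j+\partial_i\la b^j\chi^i\ra-\la b^j\chi^0\ra\big].
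\end{equation}
By \eqref{chi}, $\Sigma(x)$ is the Green--Kubo series of $\tilde b$ for the map $(\om,y)\mapsto(\sigma\om,T_{\om,x}y)$ with invariant measure $h_\om(x,\cdot)\,d\nu\,d\PP$. The Ces\`aro means of this series are covariance matrices, so $\Sigma(x)$ is positive semi-definite.

We fix a decomposition
\begin{equation}\label{dec}
\bar b_\om=\beta_\om+g_{\sigma\om}-g_\om,\qquad\|\beta_\om\|_{C^5},\ \|g_\om\|_{C^5}\in L^2(\PP).
\end{equation}
The choice $\beta=\bar b$, $g=0$ is always allowed. Set
\begin{equation}\label{gen}
c=\tilde a+\E\big[(g_\om\cdot\nabla)\bar b_\om-(\beta_\om\cdot\nabla)g_{\sigma\om}\big],\qquad
A=\tfrac12\Sigma^{ij}\partial_i\partial_j+c^j\partial_j .
\end{equation}
The coefficients of $A$ are non-random and of class $C^4$. The \emph{mean flow} $\Phi^\ep_\om=(\Phi^\ep_{\om,t})_{t\in[0,1]}$ is defined by $\Phi^\ep_{\om,0}=\mathrm{id}$ and
\[
\Phi^\ep_{\om,(n+s)\ep^2}=(\mathrm{id}+s\ep\beta_{\sigma^n\om})\circ\Phi^\ep_{\om,n\ep^2},\qquad0\le s\le1 .
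\]

Let $\mathcal G$ be the space of $C^5$-continuous paths $(\Phi_t)_{t\in[0,1]}$ of diffeomorphisms of $\T$ with $\Phi_0=\mathrm{id}$, with the topology of uniform convergence in $C^5$. The \emph{distortion} of $\Phi\in\mathcal G$ is
\[
|\Phi|=\sup_t\big(\|D\Phi_t\|_{C^4}+\|(D\Phi_t)^{-1}\|_{C^0}\big),
\]
and we put $|\Phi|=\infty$ if $\Phi\notin\mathcal G$. In the frame moving with $\Phi$, the operator $A$ becomes
\[
A^\Phi_t\varphi=\big(A(\varphi\circ\Phi_t^{-1})\big)\circ\Phi_t,\qquad\text{so that}\qquad(\Phi_t)_*(A_t^\Phi)^*=A^*(\Phi_t)_* .
\]
The diffusion matrix of $A_t^\Phi$ is $C^4$ and its drift is $C^3$ in space, and both are continuous in time. Hence its martingale problem is well posed, and the solution depends continuously on the coefficients with respect to uniform convergence \cite[Corollary 6.3.3 and Theorem 11.1.4]{SV}. Let $Z$ be the solution with initial density $\rho_0$, and let $P^\Phi_{s,t}$ be its transition operators, acting on measures. We define
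\[
Q^\Phi=\text{the law of }(\Phi_t(Z_t))_{t\in[0,1]},\qquad\rho^\Phi_t=(\Phi_t)_*P^\Phi_{0,t}\rho_0 .
\]
Thus $Q^\Phi$ is the diffusion with generator $A$ \emph{transported by} $\Phi$. No time regularity of $\Phi$ beyond continuity is needed.

Since $\Sigma$ may be degenerate, we work with approximate solutions of the forward equation. For $\zeta\in C^1([s,t];C^2(\T))$ set
\[
\Res^\Phi_{s,t}(\zeta)=\int_s^t\|\partial_u\zeta_u-(A^\Phi_u)^*\zeta_u\|_{L^1}\,du .
\]
Let $|\Phi|\le\Gamma$ and $0<\kappa\le1$. The coefficients of $(A^\Phi_t)^*$, written in non-divergence form, are bounded by $C(\Gamma)$ in $C^2(\T)$. We mollify the coefficients of $A^\Phi_t$ in space and time and add a small multiple of the Laplacian. This gives smooth elliptic generators $A^\kappa_t$ such that the coefficients of $A^\kappa_t$ and $(A^\kappa_t)^*$ are uniformly within $\kappa$ of those of $A^\Phi_t$ and $(A^\Phi_t)^*$. They are bounded by $C(\Gamma)$ in $C^2(\T)$ and by $C(\Gamma,\kappa,k)$ in $C^k(\T)$.

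\begin{lemma}\label{pde}
Let $|\Phi|\le\Gamma$.
\begin{enumerate}
\item[(i)] For every $\zeta$ as above, $\|\zeta_t-P^\Phi_{s,t}\zeta_s\|_{TV}\le\Res^\Phi_{s,t}(\zeta)$.
\item[(ii)] For smooth $\psi$, the solution of $\partial_t\zeta=(A^\kappa_t)^*\zeta$ with $\zeta_s=\psi$ satisfies
\[
\Res^\Phi_{s,1}(\zeta)\le C(\Gamma)\kappa\|\psi\|_{C^2},\qquad\|\zeta_t\|_{C^4}+\|\partial_t\zeta_t\|_{C^4}\le C(\Gamma,\kappa,\psi).
\]
\item[(iii)] $P^\Phi_{s,t}$ preserves $L^1(\T)$ and has norm at most $C(\Gamma)$ on $W^{2,\infty}(\T)$.
\item[(iv)] The maps $\Phi\mapsto Q^\Phi$ and $\Phi\mapsto\rho^\Phi\in C([0,1];L^1(\T))$ are continuous on $\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $A^\kappa$ in place of $A^\Phi$, (i) follows from Duhamel's formula. As $\kappa\to0$ the transition operators converge weakly. Since the total variation norm is lower semicontinuous, (i) follows.

Next we use Oleinik's estimate \cite[Theorem 3.2.4]{SV}. It states that smooth solutions of a possibly degenerate linear parabolic equation satisfy $\|\zeta_t\|_{C^k}\le C\|\zeta_s\|_{C^k}$ for $k\ge2$ and $0\le s\le t\le1$, where $C$ depends only on $k$, $d$ and the spatial $C^k$ norms of the coefficients. Taking $k=2$ and $k=6$ gives (ii). By (i), the solutions in (ii) converge to $P^\Phi_{s,t}\psi$ in total variation as $\kappa\to0$. They are bounded by $C(\Gamma)\|\psi\|_{C^2}$ in $C^2$, and (iii) follows by approximation.

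The continuity of $Q^\Phi$ follows from the stability of the martingale problem. For $\rho^\Phi$ we may assume that $\rho_0$ is smooth. Given $\Phi$, take $\zeta$ from (ii) with $s=0$, $\psi=\rho_0$ and $\kappa$ small. Then $\Res^{\Phi'}_{0,1}(\zeta)$ is small for all $\Phi'$ near $\Phi$. By (i), $\rho^{\Phi'}_t$ is uniformly close to $(\Phi'_t)_*\zeta_t$, which is continuous in $(\Phi',t)$.
\end{proof}

\section{Quenched homogenization}

Let $(x_0,y_0)$ have a probability density $f_0\in\X$, and put $\rho_0=\la f_0\ra$. For fixed $\om$, let $f^\ep_{\om,n}$ be the density of $(x_n,y_n)$. Let $Q^\ep_\om$ be the law on $C([0,1];\T)$ of the linear interpolation of $n\ep^2\mapsto x_n$. We denote the Prokhorov distance by $d_P$.

\begin{theorem}\label{main}
Assume {\rm(H1)}, {\rm(H2)} and \eqref{dec}. For $\PP$-a.e.\ $\om$ the following holds for all $f_0$, $\Gamma<\infty$ and $\delta>0$. If $\ep\to0$ along a sequence with $|\Phi^\ep_\om|\le\Gamma$, then
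\[
\max_{\delta\le n\ep^2\le1}\big\|f^\ep_{\om,n}-\rho^{\Phi^\ep_\om}_{n\ep^2}\,h_{\sigma^n\om}\big\|\to0
\qquad\text{and}\qquad d_P\big(Q^\ep_\om,Q^{\Phi^\ep_\om}\big)\to0 .
\]
\end{theorem}

No centering and no limit theorem for the environment are assumed here. For instance, if $\bar b_\om$ does not depend on $x$ and $\beta=\bar b$, then the mean flow consists of translations. The theorem then applies to all $\ep\to0$, however fast the Birkhoff sums of $\bar b$ grow. The case $\beta=0$ gives the following.

\begin{cor}\label{centered}
Suppose that \eqref{dec} holds with $\beta=0$, as it does when $b$ is fiberwise centered. Then for $\PP$-a.e.\ $\om$ and every $f_0$, the laws $Q^\ep_\om$ converge weakly to the law of the solution of $dX=c(X)\,dt+\Sigma^{1/2}(X)\,dB$ with initial density $\rho_0$.
\end{cor}

\subsection{Expansion of one step}

Let $R(\om)$ be $1$ plus the sum of the norms $\|h\|_5$, $\|\chi^i\|_5$, $\|\beta\|_{C^5}$ and $\|g\|_{C^5}$, evaluated both at $\om$ and at $\sigma\om$. Then $R\in L^2(\PP)$. For a function $\rho$ on $\T$ set
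\[
U^\ep_\om\rho=(\mathrm{id}+\ep\beta_\om)_*\rho,\qquad K_\om\rho=\chi^0_\om\rho+\chi^i_\om\partial_i\rho+h_\om\dv(g_\om\rho).
\]
Since $\la h_\om\ra=1$, we have
\begin{equation}\label{Kb}
\|K_\om\rho\|+\|K_{\sigma\om}\rho\|\le CR(\om)\|\rho\|_{C^1},\qquad\|K_\om\rho\|_2\le CR(\om)^2\|\rho\|_{C^3}.
\end{equation}

\begin{lemma}\label{exp}
There is an operator $G_\om\rho=\sum_{|\alpha|\le2}G^\alpha_\om\partial^\alpha\rho$ with $G^\alpha\in L^1(\PP;\X)$ and $\E\la G_\om\rho\ra=A^*\rho$ such that, whenever $\ep R(\om)$ is small enough,
\[
\big\|L^\ep_\om(h_\om-\ep K_\om)\rho-(h_{\sigma\om}-\ep K_{\sigma\om})U^\ep_\om\rho-\ep^2G_\om\rho\big\|\le C\ep^3R(\om)^3\|\rho\|_{C^3}.
\]
\end{lemma}

\begin{proof}
We omit $\om$ and mark evaluation at $\sigma\om$ by a prime. By Lemma~\ref{taylor} and \eqref{Kb}, up to errors of the stated size we have
\begin{align*}
J^\ep(h-\ep K)\rho&=\rho h-\ep\big[K\rho+\dv(b\rho h)\big]
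+\ep^2\big[\tfrac12\partial_i\partial_j(b^ib^j\rho h)-\dv(a\rho h)+\dv(bK\rho)\big],\\
(h'-\ep K')U^\ep\rho&=\rho h'-\ep\big[K'\rho+h'\dv(\beta\rho)\big]
+\ep^2\big[\tfrac12h'\partial_i\partial_j(\beta^i\beta^j\rho)+K'\dv(\beta\rho)\big].
\end{align*}
Apply $L$ to the first line and subtract the second. The terms of order $1$ cancel. By \eqref{poisson} and \eqref{dec},
\begin{align*}
K'\rho-h'\dv(g'\rho)&=L\big[\chi^0\rho+\chi^i\partial_i\rho+\dv(b\rho h)-h\dv(\bar b\rho)\big],\\
h'\dv(g'\rho)+h'\dv(\beta\rho)&=L\big[h\dv(g\rho)+h\dv(\bar b\rho)\big].
\end{align*}
Adding these identities shows that the terms of order $\ep$ cancel too. Let $G\rho$ be the coefficient of $\ep^2$. Then $\|G^\alpha\|\le CR^2$, which is integrable.

It remains to compute the mean. We have $\la K'\psi\ra=\dv(g'\psi)$ and
\[
\la b^jK\rho\ra=\la b^j\chi^0\ra\rho+\la b^j\chi^i\ra\partial_i\rho+\bar b^j\dv(g\rho).
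\]
Integrating by parts, the adjoint of $\rho\mapsto\la G\rho\ra$ sends $\varphi$ to
\begin{multline*}
\tfrac12\big(\la b^ib^jh\ra-\beta^i\beta^j\big)\partial_i\partial_j\varphi+\big(\bar a^j-\la b^j\chi^0\ra\big)\partial_j\varphi+\partial_i\big(\la b^j\chi^i\ra\partial_j\varphi\big)\\
+g\cdot\nabla(\bar b\cdot\nabla\varphi)-\beta\cdot\nabla(g'\cdot\nabla\varphi).
\end{multline*}
The expectation of the first order part is $c\cdot\nabla\varphi$. The second order coefficient is
\[
\tfrac12\la\tilde b^i\tilde b^jh\ra+\la b^j\chi^i\ra+\big[\tfrac12\bar b^i\bar b^j+g^i\bar b^j-\tfrac12\beta^i\beta^j-\beta^ig'^j\big].
\]
As $\bar b+g=\beta+g'$, the symmetric part of the square bracket equals $\frac12(g'^ig'^j-g^ig^j)$, which has mean zero. Hence the expectation of the adjoint is $A$.
\end{proof}

\subsection{Approximate orbits}

From now on an index $n$ stands for $\sigma^n\om$. We write $t_n=n\ep^2$, $N=[\ep^{-2}]$, $\Phi=\Phi^\ep_\om$ and $z_n=\Phi_{t_n}^{-1}(x_n)$. Define isometries $H_n\colon L^1(\T)\to\X$ by
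\[
H_n\psi=\big((\Phi_{t_n})_*\psi\big)h_n .
\]
For a closed set $S\subset\T$, let $\mathbf 1_j$ be the indicator of $\Phi_{t_j}(S)\times M$, and put
\[
L^{\ep,S}_{m,n}=\mathbf 1_nL^\ep_{n-1}\mathbf 1_{n-1}\cdots L^\ep_m\mathbf 1_m,\qquad L^\ep_{m,n}=L^{\ep,\T}_{m,n}.
\]
The operator $L^{\ep,S}_{m,n}$ describes the system \eqref{sys} killed when $z_j$ leaves $S$. The following is our main estimate.

\begin{proposition}\label{key}
For $\PP$-a.e.\ $\om$ and every $\Gamma<\infty$,
\[
\big\|L^{\ep,S}_{m,n}H_m\zeta_{t_m}-H_n\zeta_{t_n}\big\|\le\Res^\Phi_{t_m,t_n}(\zeta)+o(1)
\]
as $\ep\to0$ with $|\Phi^\ep_\om|\le\Gamma$. The error term is uniform over $0\le m\le n\le N$, closed sets $S$, and $\zeta\in C^1([t_m,t_n];C^4(\T))$ such that every $\zeta_t$ is supported in $S$ and $\|\zeta_t\|_{C^4}+\|\partial_t\zeta_t\|_{C^4}\le\Gamma$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\Gamma$. Fix a rational $\eta>0$ and apply Lemma~\ref{approx} to $G^\alpha_\om-h_{\sigma\om}\E\la G^\alpha\ra$ for each $\alpha$. This gives an operator $V_\om=\sum_{|\alpha|\le2}u^\alpha_\om\partial^\alpha$ with $u^\alpha\in L^1(\PP;\X)$, and a random variable $e\ge0$ with $\E e<\eta$, such that
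\begin{equation}\label{second}
\|G_\om\rho+L_\om V_\om\rho-V_{\sigma\om}\rho-h_{\sigma\om}A^*\rho\|\le e(\om)\|\rho\|_{C^2}.
\end{equation}
Set
\[
Y(\om)=\sum_\alpha\big(\|u^\alpha_\om\|+\|u^\alpha_{\sigma\om}\|\big),\qquad
Y^{(k)}(\om)=\sup_{\ep\le1/k}\sum_\alpha\|(J^\ep_\om-I)u^\alpha_\om\| .
\]
Then $Y^{(k)}\le2Y$, and $\E Y^{(k)}\to0$ as $k\to\infty$. We take $\om$ for which Birkhoff's theorem holds for $R^2$, $e$, $Y$ and $Y^{(k)}$, for all rational $\eta$ and all large $k$. In particular,
\begin{equation}\label{max}
\ep\max_{j\le N}R_j\to0\qquad\text{and}\qquad\ep^2\max_{j\le N}Y_j\to0 .
\end{equation}

Let $\rho_j=(\Phi_{t_j})_*\zeta_{t_j}$. Then
\[
\rho_{j+1}=U^\ep_j\rho_j+\ep^2q_j,\qquad q_j=\ep^{-2}(\Phi_{t_{j+1}})_*(\zeta_{t_{j+1}}-\zeta_{t_j}),
\]
and $\rho_j$, $q_j$ are bounded in $C^4$. For $t\in[t_j,t_{j+1}]$, Lemma~\ref{taylor} gives
\begin{equation}\label{slow}
\|(\Phi_t)_*\zeta_t-\rho_j\|_{C^2}+\|((\Phi_t)_*-(\Phi_{t_{j+1}})_*)\partial_t\zeta_t\|_{C^0}\le C\ep R_j .
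\end{equation}
Since $(\Phi_t)_*$ is an isometry of $L^1(\T)$ which intertwines $(A_t^\Phi)^*$ and $A^*$, it follows that
\begin{equation}\label{res}
\ep^2\|A^*\rho_j-q_j\|_{L^1}\le\Res^\Phi_{t_j,t_{j+1}}(\zeta)+C\ep^3R_j .
\end{equation}

Our approximate orbit is
\[
\tilde f_j=(h_j-\ep K_j+\ep^2V_j)\rho_j .
\]
By \eqref{Kb} and \eqref{max}, $\max_j\|\tilde f_j-H_j\zeta_{t_j}\|\to0$. Lemma~\ref{exp} yields
\begin{align*}
L^\ep_j\tilde f_j-\tilde f_{j+1}={}&\ep^2\big[G_j\rho_j+L_jV_j\rho_j-V_{j+1}\rho_j-h_{j+1}q_j\big]+\ep^3K_{j+1}q_j\\
&+\ep^2L_j(J^\ep_j-I)V_j\rho_j-\ep^2V_{j+1}(\rho_{j+1}-\rho_j)+O(\ep^3R_j^3).
\end{align*}
The commutator of $J^\ep_j$ with multiplication by $\psi\in C^1(\T)$ has norm at most $C\ep\|\psi\|_{C^1}$. Therefore $\|(J^\ep_j-I)V_j\rho_j\|\le C(Y^{(k)}_j+\ep Y_j)$ for $\ep\le1/k$. Together with \eqref{second}, \eqref{slow} and \eqref{res}, this gives
\[
\|L^\ep_j\tilde f_j-\tilde f_{j+1}\|\le\Res^\Phi_{t_j,t_{j+1}}(\zeta)+C\ep^2\big(e_j+Y^{(k)}_j+\ep R_j(R_j^2+Y_j)\big).
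\]
By Birkhoff's theorem and \eqref{max}, the sum of the last term over $0\le j<N$ has upper limit at most $C(\eta+\E Y^{(k)})$.

Since $K_j$ and $V_j$ are differential operators in $x$, we have $\mathbf 1_j\tilde f_j=\tilde f_j$. All the factors of $L^{\ep,S}_{m,n}$ are contractions, and so
\[
\|L^{\ep,S}_{m,n}\tilde f_m-\tilde f_n\|\le\sum_{m\le j<n}\|L^\ep_j\tilde f_j-\tilde f_{j+1}\| .
\]
We conclude by letting $k\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Fix $\om$ for which (H1), \eqref{max} and Proposition~\ref{key} hold.

\smallskip
\emph{Densities.} For every compact set $\mathcal K\subset L^1(\T)$,
\begin{equation}\label{inter}
\sup_{\psi\in\mathcal K}\ \max_{0\le m\le n\le N}\big\|L^\ep_{m,n}H_m\psi-H_nP^\Phi_{t_m,t_n}\psi\big\|\to0 .
\end{equation}
Indeed, all the operators are contractions, so it suffices to consider one smooth $\psi$. Apply Proposition~\ref{key} and Lemma~\ref{pde}(i) to the function $\zeta$ of Lemma~\ref{pde}(ii). The upper limit in \eqref{inter} is then $O(\kappa)$, and $\kappa$ is arbitrary.

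For fixed $k$, the norm $\|L^\ep_{0,k}(f_0-\rho_0h_\om)\|$ converges to $\|L_\om^{(k)}(f_0-\rho_0h_\om)\|$, which is small for large $k$ by (H1). In the first $k$ steps the slow variable moves by $O(k\ep)$. Thus in both assertions we may assume that $f_0=\rho_0h_\om$ and, by approximation in $L^1$, that $\rho_0$ is smooth. The first assertion now follows from \eqref{inter}.

\smallskip
\emph{Finite dimensional distributions.} Let $\varphi_1,\dots,\varphi_k$ be smooth and $n_1\le\dots\le n_k\le N$. The expectation of $\prod_i\varphi_i(z_{n_i})$ is computed by alternately applying $L^\ep_{n_{i-1},n_i}$ (with $n_0=0$) and multiplying by $\varphi_i\circ\Phi_{t_{n_i}}^{-1}$, and then integrating. The multiplication sends $H_{n_i}\psi$ to $H_{n_i}(\varphi_i\psi)$. By Lemma~\ref{pde}(iii), the functions
\[
\varphi_iP^\Phi_{t_{n_{i-1}},t_{n_i}}\cdots\varphi_1P^\Phi_{0,t_{n_1}}\rho_0
\]
stay in a compact subset of $L^1(\T)$. Using \eqref{inter} $k$ times, we find that the expectations of $\prod_i\varphi_i(z_{n_i})$ and $\prod_i\varphi_i(Z_{t_{n_i}})$ differ by $o(1)$.

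\smallskip
\emph{Tightness.} Fix $\eta>0$ and a finite smooth partition of unity $\{\psi_l\}$ on $\T$ whose supports $S_l$ have diameter less than $\eta$. Let $0\le t_n-t_m\le\kappa$, and put
\[
\zeta_t=\psi_l+\int_{t_m}^t(A^\kappa_u)^*\psi_l\,du .
\]
This function is supported in $S_l$ and has the same integral as $\psi_l$. Moreover,
\[
\partial_t\zeta_t-(A^\Phi_t)^*\zeta_t=(A^\kappa_t-A^\Phi_t)^*\psi_l-(A^\Phi_t)^*(\zeta_t-\psi_l).
\]
Both terms on the right are $O(\kappa)$, because the coefficients of $(A^\kappa_u)^*$ are bounded in $C^2$ independently of $\kappa$. Hence $\Res^\Phi_{t_m,t_n}(\zeta)\le C\kappa^2$, where $C$ depends on $\eta$ and $\Gamma$ but not on $\kappa$.

By Proposition~\ref{key}, the density $H_m\psi_l$ loses mass at most $C\kappa^2+o(1)$ under $L^{\ep,S_l}_{m,n}$. On the other hand, \eqref{inter} and Lemma~\ref{pde}(iii) show that $f^\ep_{\om,m}\le C\sum_lH_m\psi_l$ up to an error $o(1)$ in $\X$. Summing over $l$, we obtain
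\[
\mathrm{Prob}\Big(\max_{m\le j\le n}\mathrm{dist}(z_j,z_m)\ge\eta\Big)\le C\kappa^2+o(1),
\]
uniformly in $m$ and $n$. Since $O(1/\kappa)$ such intervals cover $[0,1]$, the interpolated processes $t_n\mapsto z_n$ are tight \cite[Theorem 7.3]{Bi}.

The processes $Z$ are tight as well, since their coefficients are uniformly bounded. The two families have the same finite dimensional limits along subsequences, so their Prokhorov distance tends to zero. Finally, the map $(z_t)\mapsto(\Phi_t(z_t))$ is Lipschitz on $C([0,1];\T)$ with a constant depending only on $\Gamma$, and the interpolation errors vanish by \eqref{max}. This proves the second assertion.\qed

\section{Common noise via martingale decomposition}

We now identify the limit when $\beta$ in \eqref{dec} can be chosen to be a martingale difference. Put $r=d+6$.
\begin{itemize}
\item[(H3)] There is an increasing filtration $\mathcal F_n=\sigma^{-n}\mathcal F_0$ such that $\beta$ is $\mathcal F_1$-measurable, $\E[\beta|\mathcal F_0]=0$, and $\|\beta\|_{C^r}\in L^2(\PP)$.
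\end{itemize}
Under (H3),
\[
\mathcal C(x,x'):=\E[\beta(x)\otimes\beta(x')]=\lim_{n\to\infty}\frac1n\sum_{0\le i,j<n}\E[\bar b_{\sigma^i\om}(x)\otimes\bar b_{\sigma^j\om}(x')] .
\]
Let $W(t,x)$ be the centered Gaussian vector field with covariance $\min(s,t)\,\mathcal C(x,x')$, and let $B$ be a standard Brownian motion in $\R^d$. Consider the It\^o equation
\begin{equation}\label{sde}
dX=c(X)\,dt+\Sigma^{1/2}(X)\,dB+W(dt,X),
\end{equation}
where $X_0$ has density $\rho_0$ and $X_0,B,W$ are independent. It has a unique solution, since $\Sigma^{1/2}$ is Lipschitz. In the next theorem $f_0$ may depend measurably on $\om$, provided that $\rho_0=\la f_0\ra$ does not.

\begin{theorem}\label{common}
Assume {\rm(H1)--(H3)}. Then the following holds.
\begin{enumerate}
\item[(i)] The random measures $\om\mapsto Q^\ep_\om$ converge in distribution to $\mathrm{Law}(X|W)$ as $\ep\to0$. In particular, the annealed laws converge to the law of $X$.
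\item[(ii)] For $t\in(0,1]$, the quenched density of $x_{[t/\ep^2]}$ converges in distribution, in the norm topology of $L^1(\T)$, to the conditional density $\rho_t$ of $X_t$ given $W$. It satisfies, in the weak sense,
\[
d\rho=\Big(A^*\rho+\tfrac12\partial_i\partial_j\big(\mathcal C^{ij}(x,x)\rho\big)\Big)dt-\dv\big(\rho\,W(dt,\cdot)\big).
\]
\item[(iii)] Suppose that $\rho_0>0$. Then $Q^\ep_\om$ has a non-random limit in probability if and only if $\beta=0$, that is, if and only if $\bar b$ is a coboundary. In this case the convergence is almost sure.
\end{enumerate}
\end{theorem}

Let $\Phi^W\in\mathcal G$ be the stochastic flow of $d\Phi=W(dt,\Phi)$; see \cite[Theorem 4.6.5]{Ku}. The next lemma is a version of the classical limit theorems for stochastic flows \cite[Chapter 5]{Ku}. We include a proof since we assume only second moments.

\begin{lemma}\label{flow}
Under {\rm(H3)}, $\Phi^\ep\to\Phi^W$ in distribution with respect to uniform convergence in $C^5$, and $\lim_{\Gamma\to\infty}\limsup_{\ep\to0}\PP(|\Phi^\ep|>\Gamma)=0$.
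\end{lemma}

\begin{proof}
The Sobolev space $\mathcal H=W^{r,2}(\T;\R^d)$ embeds into $C^6$. Choose $\delta>0$ so that $\|u\|_{\mathcal H}\le2\delta$ implies $\|u\|_{C^6}\le\frac12$. By Moser's composition inequality, $\|\beta\circ(\mathrm{id}+u)\|_{\mathcal H}\le C\|\beta\|_{C^r}$ for such $u$.

Let $\Psi_{m,n}=(\mathrm{id}+\ep\beta_{n-1})\circ\dots\circ(\mathrm{id}+\ep\beta_m)$. Put $\tau_0=0$, and let $\tau_{k+1}$ be the first $n>\tau_k$ with $\|\Psi_{\tau_k,n}-\mathrm{id}\|_{\mathcal H}\ge\delta$. Between these two stopping times, $\Psi_{\tau_k,n}$ is a martingale in $\mathcal H$ with increments $\ep\beta_n\circ\Psi_{\tau_k,n}$. Using orthogonality of the increments and summing over $k$, we get
\[
\delta^2\,\E\#\{k\ge1:\tau_k\le N+1\}\le C\ep^2(N+1)\E\|\beta\|^2_{C^r}\le C .
\]
Moreover, $\ep\max_{n\le N}\|\beta_n\|_{C^r}\to0$ almost surely. Thus, with probability close to one, every $\Phi^\ep_t$ is a composition of a bounded number of maps within $2\delta$ of the identity in $\mathcal H$. Consequently $\sup_t\|\Phi^\ep_t-\mathrm{id}\|_{C^6}$ and $|\Phi^\ep|$ are bounded in probability as $\ep\to0$.

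Next, fix points $p_1,\dots,p_k$ and consider the martingale $Y_n=(\Psi_{0,n}(p_i))_{i\le k}$ in $\R^{kd}$. Its increments are bounded by $C\ep\|\beta_n\|_{C^0}$. By the ergodic theorem, its largest jump tends to zero, and the increments of its predictable bracket are dominated by those of a process converging uniformly to a linear function. So the interpolated processes are tight \cite[Theorem VI.4.13]{JS}.

Let $\Xi_j(x_1,\dots,x_k)=(\beta_j(x_i)\otimes\beta_j(x_l))_{i,l}$. For smooth periodic $\varphi$, Taylor's formula shows that
\[
\varphi(Y_n)-\frac{\ep^2}2\sum_{j<n}\mathrm{tr}\big(\Xi_jD^2\varphi\big)(Y_j)
\]
is a martingale up to an error bounded by $C\sum_{j\le N}\ep^2\|\beta_j\|_{C^0}^2\min(1,\ep\|\beta_j\|_{C^0})$. This error tends to zero in $L^1(\PP)$. Split the sum into blocks of length $\ell$ and freeze $Y_j$ at the start of each block. By dominated convergence this costs $o(1)$ in $L^1(\PP)$ as $\ep\to0$. Letting $\ell\to\infty$, the mean ergodic theorem in $C(\T^k)$ allows us to replace $\Xi_j$ by its expectation. Hence every limit point solves the martingale problem of the $k$-point motion of $\Phi^W$, which is well posed since $\mathcal C$ is $C^2$.

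Tightness of the point motions and the $C^6$ bound give tightness of $\Phi^\ep-\mathrm{id}$ in $C([0,1];C^0)$, and then in $C([0,1];C^5)$ by interpolation. The point motions identify the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{common}]
By Theorem~\ref{main} and Lemma~\ref{flow}, $d_P(Q^\ep_\om,Q^{\Phi^\ep_\om})\to0$ in probability. By Lemmas~\ref{pde}(iv) and~\ref{flow}, $Q^{\Phi^\ep}\to Q^{\Phi^W}$ in distribution. In the same way, the densities converge to $\rho_t^{\Phi^W}$.

Given $W$, realize $Z$ as the solution of the It\^o equation with the drift of $A_t^{\Phi^W}$ and the noise $(D\Phi^W_t(Z))^{-1}\Sigma^{1/2}(\Phi^W_t(Z))\,dB$. Since $B$ and $W$ are independent, the It\^o--Wentzell formula \cite[Theorem 3.3.1]{Ku} has no cross variation term, and it shows that $\Phi^W_t(Z_t)$ solves \eqref{sde}. Thus $Q^{\Phi^W}=\mathrm{Law}(X|W)$. The equation for $\rho$ follows by applying It\^o's formula to $\varphi(X_t)$ and conditioning on $W$. This proves (i) and (ii).

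If $\beta=0$, then (iii) follows from Corollary~\ref{centered}. Conversely, suppose that the limit is non-random. Then $X$ is independent of $W$, so the covariation $\int_0^t\mathcal C(X_s,x')\,ds$ of $X$ and $W(\cdot,x')$ vanishes for every $x'$. Hence $\mathcal C(X_0,x')=0$ almost surely. As $\rho_0>0$, we get $\mathcal C=0$ and so $\beta=0$.
\end{proof}

In a mixing environment, (H3) follows from the centering condition $\E\bar b=0$ by Gordin's construction.

\begin{proposition}\label{gordin}
Let $\sigma$ be the shift on a stationary sequence $(\om_j)_{j\in\Z}$ whose strong mixing coefficients satisfy $\sum_n\alpha(n)^{1/4}<\infty$. Suppose that $T_{\om,x}$ and $b_\om$ depend on $\om$ only through $\om_0$, and that $\E\bar b=0$. Let $k=r+d$. Assume that $b_\om(\cdot,y)$ is uniformly bounded in $C^k$, that $\|h_\om\|_k\in L^4(\PP)$, and that for some $s>1$,
\begin{equation}\label{happrox}
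\big\|\,\|h_\om-L^{(n)}_{\sigma^{-n}\om}1\|_k\big\|_{L^4(\PP)}=O(n^{-s}).
\end{equation}
Then there is a decomposition \eqref{dec} satisfying {\rm(H3)}.
\end{proposition}

\begin{proof}
Let $\mathcal F_n$ be generated by $\{\om_j:j<n\}$, and let $l=[n/2]$. The field $\la b_{\sigma^n\om}L^{(l)}_{\sigma^{n-l}\om}1\ra$ depends only on $\{\om_j:j\ge n-l\}$, and it is within $O(n^{-s})$ of $\bar b_{\sigma^n\om}$ in $L^4(\PP;C^k)$. For real random variables $Y$ depending only on these coordinates, the standard mixing inequality reads $\|\E[Y|\mathcal F_0]-\E Y\|_{L^2}\le C\alpha(l)^{1/4}\|Y\|_{L^4}$. Apply it to the derivatives of our field at each $x$, and integrate over $x$. This yields
\[
\big\|\E[\bar b\circ\sigma^n|\mathcal F_0]\big\|_{L^2(\PP;W^{k,2})}=O\big(n^{-s}+\alpha(l)^{1/4}\big).
\]
Since $W^{k,2}\subset C^r$, the series $g=-\sum_{n\ge0}\E[\bar b\circ\sigma^n|\mathcal F_0]$ converges in $L^2(\PP;C^r)$. Then
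\[
\beta=\bar b-g\circ\sigma+g=\sum_{n\ge0}\big(\E[\bar b\circ\sigma^n|\mathcal F_1]-\E[\bar b\circ\sigma^n|\mathcal F_0]\big)
\]
satisfies (H3).
\end{proof}

\section{Examples}\label{ex}

In this section $a_\om$ and $b_\om$ are smooth on $\T\times M$, with each derivative bounded uniformly in $\om$. Condition (H2) is a form of higher order quenched response. Related results on the response of $h_\om$ can be found in \cite{CN,DH2} for smooth maps and in \cite{DGS,QLR} for intermittent maps. We also need the derivatives of the correctors, so we give direct proofs.

\subsection{Nonuniform expansion I: smooth maps expanding on average}

Let $M$ be a closed connected Riemannian manifold with normalized volume $\nu$. Suppose that $(x,y)\mapsto T_{\om,x}(y)$ is smooth, with each derivative bounded uniformly in $\om$, and that
\[
\lambda(\om)=\inf_{x,y}\|(D_yT_{\om,x})^{-1}\|^{-1}
\]
is bounded away from zero. Put $\lambda_{\om,n}=\prod_{j<n}\lambda(\sigma^j\om)$.

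\begin{theorem}\label{smooth}
There is $p=p(d,\dim M)$ with the following property. If, for some $c_1>0$,
\begin{equation}\label{ld}
\sup_{n\ge0}\lambda_{\om,n}^{-1}\in L^p(\PP)\qquad\text{and}\qquad\PP(\lambda_{\om,n}<e^{c_1n})=O(n^{-p}),
\end{equation}
then {\rm(H1)}, {\rm(H2)} and the conditions on $h$ in Proposition~\ref{gordin} hold.
\end{theorem}

Condition \eqref{ld} holds in any ergodic environment if the maps are uniformly expanding. It holds if $\lambda\ge1$, $\PP(\lambda>1)>0$ and the sequence $\lambda\circ\sigma^j$ is strongly mixing at a superpolynomial rate. It also holds if this sequence is independent and $\E\lambda^{-p}<1$, which allows maps with contracting regions.

\begin{proof}
Let $\Lambda_n=\max_{0\le i\le j\le n}\lambda_{\sigma^i\om,j-i}^{-1}$. By \eqref{ld}, $\|\Lambda_n\|_{L^p}=O(n^{1/p})$. We first claim that
\begin{equation}\label{growth}
\|L^{(n)}_\om f\|_{C^k(\T\times M)}\le C(n\Lambda_n)^{p_k}\|f\|_{C^k(\T\times M)},
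\end{equation}
where $p_k$ depends only on $k$ and $\dim M$. Consider a local inverse branch, given by $y_n=y$ and $y_j=T_{\sigma^j\om,x}^{-1}(y_{j+1})$. Differentiate this relation $k$ times in $(x,y)$. We find that $D^ky_j$ equals $(D_yT_{\sigma^j\om,x})^{-1}D^ky_{j+1}$ plus a polynomial with bounded coefficients in the lower derivatives. By induction, $|D^ky_j|\le C(n\Lambda_n)^{2k-1}$. The logarithm of the Jacobian of the branch is a sum of $n$ uniformly smooth functions of $(x,y_j)$, so its derivatives satisfy similar bounds. Summing over the branches gives \eqref{growth} with the additional factor $\sup L_\om^{(n)}1$. For each $x$, the function $L^{(n)}_\om1$ is a probability density whose logarithm is $Cn\Lambda_n$-Lipschitz. It is therefore at most $C(n\Lambda_n)^{\dim M}$, and \eqref{growth} follows.

Next, we claim that there is $c_2>0$ such that on the event $\{\lambda_{\om,n}\ge e^{c_1n}\}$,
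\begin{equation}\label{coupling}
\|L^{(n)}_\om f\|\le Ce^{-c_2n}\|f\|_{C^1(\T\times M)}\qquad\text{if }\la f\ra=0 .
\end{equation}
We use a standard coupling argument (cf.\ \cite{KKM}). By Pliss' lemma there are times $0=n_0<n_1<\dots<n_l\le n$, with $l$ at least a fixed multiple of $n$, such that $\lambda_{\sigma^j\om,n_i-j}\ge e^{c_1(n_i-j)/2}$ for all $0\le j<n_i$. Fix $x$, and write $\ell(\psi)$ for the Lipschitz constant of $\log\psi$ on $M$. Then $\ell(L_\om\psi)\le\lambda(\om)^{-1}(\ell(\psi)+C)$. So the operator $\mathcal L_i$ from time $n_{i-1}$ to time $n_i$ satisfies $\ell(\mathcal L_i\psi)\le e^{-c_1/2}\ell(\psi)+C_1$.

Choose $\ell_0$ with $\ell_1:=e^{-c_1/2}\ell_0+C_1<\ell_0$. If $\ell(\psi)\le\ell_0$, then $\mathcal L_i\psi\ge e^{-\ell_1\mathrm{diam}M}\int\psi$. Hence, for a fixed small $\delta>0$, the function $\mathcal L_i\psi-\delta\int\psi$ is positive and again has $\ell\le\ell_0$. Write $f(x,\cdot)$ as a difference of two positive functions with $\ell\le\ell_0$ and with equal integrals of size $O(\|f\|_{C^1})$. At each time $n_i$ we subtract the same constant from both, removing the fraction $\delta$ of their mass. This proves \eqref{coupling}.

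Now use the interpolation inequality $\|F\|_{C^k}\le C\|F\|^\theta\|F\|_{C^{k+1}}^{1-\theta}$, which holds for some $\theta>0$. For $\la f\ra=0$ it gives
\[
\|L^{(n)}_\om f\|_{C^k}\le A_n(\om)\|f\|_{C^{k+1}},\qquad
A_n=C(n\Lambda_n)^{p_{k+1}}\big(e^{-\theta c_2n}+\mathbf 1_{\{\lambda_{\om,n}<e^{c_1n}\}}\big).
\]
If $p$ is large, then $\|A_n\|_{L^8}=O(n^{-3})$ for all $k\le r+d$. Consequently
\begin{equation}\label{hseries}
h_\om=\lim_{n\to\infty}L^{(n)}_{\sigma^{-n}\om}1=1+\sum_{n\ge0}L^{(n)}_{\sigma^{-n}\om}\big(L_{\sigma^{-n-1}\om}1-1\big)
\end{equation}
converges in $L^8(\PP;C^{r+d})$ at the rate $O(n^{-2})$, which gives \eqref{happrox}. It follows that $v^i\in L^4(\PP;C^6)$, and by H\"older's inequality the series \eqref{chi} converge in $L^2(\PP;C^5)$. Finally, the Borel--Cantelli lemma shows that almost surely \eqref{coupling} holds for all large $n$. Thus (H1) follows by density.
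\end{proof}

\subsection{Nonuniform expansion II: random intermittent maps}

Let $M=[0,1]$ with Lebesgue measure, and let $T_{\om,x}$ be the Liverani--Saussol--Vaienti map \cite{LSV}
\[
T_{\om,x}(y)=\begin{cases}y\big(1+(2y)^{\gamma(\om,x)}\big),&y\le\frac12,\\2y-1,&y>\frac12.\end{cases}
\]
We assume that $0<\gamma(\om,x)\le\gamma_*<1$ and that $\gamma(\om,\cdot)$ is smooth, with each derivative bounded uniformly in $\om$.

\begin{theorem}\label{lsv}
Suppose that there are $0<\gamma_0<\frac12$ and $c_1>0$ such that, for every $p$,
\begin{equation}\label{ld2}
\PP\big(\#\{0\le j<n:\ \textstyle\sup_x\gamma(\sigma^j\om,x)\le\gamma_0\}<c_1n\big)=O(n^{-p}).
\end{equation}
Then {\rm(H1)}, {\rm(H2)} and the conditions on $h$ in Proposition~\ref{gordin} hold.
\end{theorem}

If $\gamma_*<\frac12$, then \eqref{ld2} holds in every ergodic environment. For independent maps it only requires that $\PP(\sup_x\gamma<\frac12)>0$. This agrees with the fact that the smallest exponents govern the quenched decay of correlations \cite{BBR}. The value $\frac12$ is optimal, since for constant $\gamma\ge\frac12$ the central limit theorem with normalization $\sqrt n$ fails \cite{Gou}.

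\begin{proof}
We write $\cO(n^{-s})$ for a random variable, independent of $x$, whose $L^p(\PP)$ norm is $O((1+n)^{-s})$ for every $p<\infty$. By H\"older's inequality and stationarity, such bounds can be multiplied and convolved like numerical sequences. Let
\[
|f|_{k,\theta}=\sup_x\sum_{|\alpha|+l\le k}\int_0^1y^{-\theta}\,|\partial_x^\alpha(y\partial_y)^lf(x,y)|\,dy .
\]
Split $L_j=\sN_j+\sP$ according to the left and right branches, so that $\sP f(y)=\frac12f(\frac{1+y}2)$. Put $L_{m,n}=L_{n-1}\cdots L_m$ and $\sN_{m,n}=\sN_{n-1}\cdots\sN_m$. Note that $\|\sP f\|_{C^k}\le C|f|_{k+1,0}$, and that $|u|_{k,\theta}\le C\|u\|_{C^k}$ for $\theta<1$.

\smallskip
\emph{Step 1: the neutral branch.} We claim that for $0\le\theta_1<\theta_2$ and $s<(\theta_2-\theta_1)/\gamma_0$,
\begin{equation}\label{Nest}
|\sN_{0,n}f|_{k,\theta_1}\le\cO(n^{-s})|f|_{k,\theta_2}.
\end{equation}
We have $\sN_{0,n}f=f(x,\xi)\partial_y\xi$, where $\xi=\xi(x,y)\le y$ is the composition of the left inverse branches. In the coordinate $\tau=-\log y$, the backward orbit $\tau_0=-\log y,\dots,\tau_n=-\log\xi$ satisfies
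\[
\tau_i=\tau_{i-1}+\Delta_i(x,\tau_i),\qquad\Delta_i(x,\tau)=\log\big(1+(2e^{-\tau})^{\gamma(\sigma^{n-i}\om,x)}\big).
\]
For $\tau\ge\log2$ we have $\partial_\tau\Delta_i\le0$ and $|\partial_x^\alpha\partial_\tau^l\Delta_i|\le C(1+\tau)^{|\alpha|}\Delta_i$. Differentiating $k$ times in $(x,\tau_0)$ gives
\[
(1-\partial_\tau\Delta_i)D^k\tau_i=D^k\tau_{i-1}+O(\Delta_i\cdot Q),
\]
where $Q$ is a polynomial in $\tau_n$ and in the norms of the lower derivatives of $\tau_i$. Since $\sum_i\Delta_i\le\tau_n$, induction on $k$ shows that all derivatives of $\tau_i$ are bounded by powers of $1+\tau_n$. The same is then true for the derivatives of $\log\partial_y\xi=\tau_0-\tau_n-\sum_i\log(1-\partial_\tau\Delta_i)$.

Thus $\partial_x^\alpha(y\partial_y)^l\sN_{0,n}f$ is a finite sum of terms of the form
\[
O\big((1+|\log\xi|)^{C}\big)\cdot\big(\partial_x^{\alpha'}(y\partial_y)^{l'}f\big)(x,\xi)\,\partial_y\xi,\qquad\alpha'\le\alpha,\quad|\alpha'|+l'\le|\alpha|+l .
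\]
Comparing with the map of exponent $\gamma_0$ at the times counted in \eqref{ld2}, we get $\xi\le\cO(n^{-1/\gamma_0})$. Now \eqref{Nest} follows from the substitution $y\mapsto\xi$. The argument works for each fixed $x$. It also bounds the commutator $[\partial_x^\alpha,\sN_{0,n}]f$ using only the derivatives with $|\alpha'|<|\alpha|$.

Since $\gamma_0<\frac12$, we can fix $0<\theta_1<\theta<1-\gamma_0$ and $1<s<(\theta-\theta_1)/\gamma_0$. Taking $\theta_2$ close to $1$ in \eqref{Nest}, we obtain in particular
\begin{equation}\label{Nsmooth}
|\sN_{0,n}u|_{k,\theta_1}\le\cO(n^{-s-1})\|u\|_{C^k}.
\end{equation}

\emph{Step 2: loss of memory.} In this step $x$ is fixed and all derivatives are in $y$. There is a cone of densities, containing $1$ and invariant under all $L_j$, whose elements of integral one are at most $Cy^{-\gamma_*}$ (see \cite{LSV,AHNTV}). For such an element $\phi$, \cite[Theorems 1.1(a) and 3.8]{KL} gives
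\[
\big\|L_{0,n}\big(\psi-\phi{\textstyle\int}\psi\big)\big\|_{L^1}\le Cn^{1-1/\gamma_*}\|\psi\|_{C^1},
\]
uniformly over the sequences of maps. Hence $h_n=\lim_{m\to-\infty}L_{m,n}1$ exists in $L^1$, and the same bound holds for $\sD_{0,n}\psi$, where $\sD_{m,n}\psi=L_{m,n}\psi-h_n\int\psi$. This gives the loss of memory required in (H1).

The left branch extends to the right half-plane with a derivative of positive real part, so it is injective there. It tends to infinity at infinity and maps the imaginary axis into $\{\mathrm{Re}\,z\le0\}$. Therefore both inverse branches, and all their compositions $\xi$, map the right half-plane univalently into itself. By Koebe's distortion theorem, each derivative of $\xi$ on $[\frac12,1]$ is bounded by a constant times the length of $\xi([\frac12,1])$. Summing over the branches,
\begin{equation}\label{koebe}
\|\sP L_{0,n}\psi\|_{C^k}\le C_k\|\psi\|_{C^k},\qquad\|\sP h_n\|_{C^k}\le C_k .
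\end{equation}

We will use two identities. If $f_{n+1}=L_nf_n$ for $n\ge m$, then
\begin{equation}\label{renewal}
f_n=e_n+\sum_{m\le j<n}\sN_{j+1,n}\sP f_j
\end{equation}
with $e_n=\sN_{m,n}f_m$. In particular $h_n=\sum_{j<n}\sN_{j+1,n}\sP h_j$. Secondly, suppose that \eqref{renewal} holds for $n\ge m$ with any sequence $e_n$, and that $\int f_n=0$. Then $w_n=f_n-e_n$ satisfies $w_m=0$ and $w_{n+1}=L_nw_n+\sP e_n$. Hence
\begin{equation}\label{renewal2}
f_n=e_n-h_n\int e_n+\sum_{m\le j<n}\sD_{j+1,n}\sP e_j .
\end{equation}

Call $t>0$ \emph{admissible} if for every $k$ there is $k'$ with
\[
\|\sD_{0,n}\psi\|_{L^1}+\|\sP\sD_{0,n}\psi\|_{C^k}\le\cO(n^{-t})\|\psi\|_{C^{k'}} .
\]
By \eqref{koebe} and interpolation, the $L^1$ bound alone implies that all smaller exponents are admissible. So some $t>0$ is admissible.

Let $t<1$ be admissible. Take $f_i=\sD_{0,i}\psi$ and $m=[n/2]$. For $i\ge m$,
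\[
e_i=\sN_{m,i}f_m=\sN_{0,i}\psi+\sum_{j<m}\sN_{j+1,i}u_j,
\]
where $u_j=\sP f_j$ for $j\ge0$ and $u_j=-\sP h_j\int\psi$ for $j<0$. Split this sum at $j=m/2$ and apply \eqref{Nsmooth}, using \eqref{koebe} in the first part and admissibility in the second. Up to a factor $\|\psi\|_{C^{k'}}$, we find that
\[
\|e_i\|_{L^1}+\|\sP e_i\|_{C^k}\le\cO(n^{-s})+n^{-t}\cO((i-m)^{-s}).
\]
Then \eqref{renewal2} gives $\|f_n\|_{L^1}\le\cO(n^{-(t+s-1)})+\cO(n^{-2t})$. So every exponent below $\min(t+s-1,2t)$ is admissible. After finitely many repetitions we reach an admissible exponent larger than $1$. Decreasing $s>1$ if necessary, we may assume that $s$ is admissible.

\smallskip
\emph{Step 3: derivatives in $x$.} We claim that for every $k$ there is $k'$ such that
\begin{equation}\label{lsvdecay}
|L_{0,n}f|_{k,\theta_1}\le\cO(n^{-s})|f|_{k',\theta}\qquad\text{if }\la f\ra=0 .
\end{equation}
Put $f_n=L_{0,n}f$. We show by induction on $|\alpha|$ that every $y$-derivative of $\sP\partial_x^\alpha f_n$ is uniformly bounded by $\cO(n^{-s})|f|_{k',\theta}$ for a suitable $k'$. The functions $\partial_x^\alpha f_n$ have zero integral in $y$. Differentiating \eqref{renewal}, we see that they satisfy \eqref{renewal} with $m=0$ and
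\[
e_n=\partial_x^\alpha\sN_{0,n}f+\sum_{0\le j<n}[\partial_x^\alpha,\sN_{j+1,n}]\,\sP f_j .
\]
The commutators vanish for $\alpha=0$, and otherwise involve fewer $x$-derivatives of $\sP f_j$. Since $s>1$, Step 1 and the induction hypothesis give $\|(y\partial_y)^le_n\|_{L^1}\le\cO(n^{-s})|f|_{k',\theta}$. Applying $\sP$ to \eqref{renewal2} and using that $s$ is admissible completes the induction. Inserting the resulting bounds into \eqref{renewal} and using \eqref{Nest} and \eqref{Nsmooth}, we obtain \eqref{lsvdecay}.

\smallskip
\emph{Step 4: conclusion.} By \eqref{Nest} and \eqref{lsvdecay}, the series \eqref{hseries} converges in every norm $|\cdot|_{k,\theta_1}$, in every $L^p(\PP)$. So $\|\sP h_\om\|_{C^k(\T\times M)}$ has all moments. Apply \eqref{Nest}, with $\theta_2$ close to $1$, to the series $h_0=\sum_{j<0}\sN_{j+1,0}\sP h_j$. It shows that $|h_\om|_{k,\theta'}$ has all moments for every $k$ and every $\theta'<1-\gamma_0$. The same then holds for $v^i_\om$. Now \eqref{lsvdecay} with $f=v^i$ gives (H2), and with $f=h-1$ it gives \eqref{happrox}.
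\end{proof}

\section{Appendix}

We finally consider the system in which the two variables are updated simultaneously.

\begin{proposition}
Replace the second line of \eqref{sys} by $y_{n+1}=T_{\sigma^n\om,x_n}(y_n)$. Under the assumptions of Theorem~\ref{smooth} or Theorem~\ref{lsv}, Theorems~\ref{main} and~\ref{common} remain valid, with $\chi^0$ in \eqref{coef} replaced by
\[
\chi^\dagger_\om=\sum_{n\ge0}L^{(n)}_{\sigma^{-n}\om}v^\dagger_{\sigma^{-n}\om},\qquad
v^\dagger_{\sigma\om}=\dv L_\om(b_\om h_\om)-h_{\sigma\om}\dv\bar b_\om .
\]
\end{proposition}

\begin{proof}
In both cases $T_{\om,x}=\pi_\om\circ\phi_{\om,x}$, where $\phi_{\om,x}$ is invertible and $\pi_\om$ does not depend on $x$. For intermittent maps, $\pi_\om$ is the doubling map, and $\phi_{\om,x}$ equals $\frac12T_{\om,x}$ on $[0,\frac12]$ and the identity elsewhere. For smooth maps, $\pi_\om=T_{\om,0}$ is a covering, and $\phi_{\om,x}$, $x\in\R^d$, is the lift of $T_{\om,x}$ with $\phi_{\om,0}=\mathrm{id}$. For $k\in\Z^d$ the map $\phi_{\om,k}$ is a deck transformation and $\phi_{\om,x+k}=\phi_{\om,k}\circ\phi_{\om,x}$. The degrees are bounded, so $\phi$ is well defined on a fixed finite cover of $\T$, on which we may work.

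The pair $(x_n,\phi_{\sigma^n\om,x_n}(y_n))$ solves \eqref{sys} with the maps $\phi_{\sigma\om,x}\circ\pi_\om$ and the functions $a\circ\phi^{-1}$ and $b\circ\phi^{-1}$, which have bounded derivatives in $x$. Let $\Theta_\om$ and $\Pi_\om$ be the transfer operators of $\phi_\om$ and $\pi_\om$ on $\X$, so that $L_\om=\Pi_\om\Theta_\om$. The new system has transfer operators $\Theta_{\sigma\om}\Pi_\om$, equivariant densities $\Theta_\om h_\om$, and the same $\bar a$ and $\bar b$. Since $\Pi_\om$ commutes with $\partial_x$, its correctors are $\Theta_\om\chi^i_\om$ for $i\ge1$ and $\Theta_\om\chi^\dagger_\om$ for $i=0$.

The function $v^\dagger$ satisfies the same estimates as $v^0$. Moreover, $\Theta_\om$ is uniformly bounded into $C^5(\T;L^1(\nu))$. In the smooth case this holds for the norm of $C^5(\T\times M)$. In the intermittent case it holds for $|\cdot|_{6,\theta_1}$, by Step 1 with $n=1$. Thus the new system satisfies (H1) and (H2), and the formulas \eqref{coef} take the stated form.
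\end{proof}

\end{document}
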